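\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\Wk}{\mathcal{W}}

\newtheoremstyle{dash}{}{}{\itshape}{}{\scshape}{~--}{ }{}
\newtheoremstyle{dashdef}{}{}{}{}{\scshape}{~--}{ }{}
\theoremstyle{dash}
\newtheorem{lem}{Lemma}[section]
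\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{headline}{Main Theorem}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{dashdef}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title{Witt kernels of multiquadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Witt ring, Pfister form, multiquadratic extension, Brauer group, splitting variety.}
\subjclass[2020]{11E81, 12G05, 16K50}

\begin{document}

\begin{abstract}
We prove that the kernel of the map of Witt rings induced by a multiquadratic field extension need not be generated by Pfister forms.
This failure occurs when one adjoins the square roots of six variables to a complex rational function field.
We also show that no uniform bound exists for the dimension of the generators of such kernels, or for the degree of the generators of the corresponding kernels in Galois cohomology.
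The proof combines a computation of the relative Brauer group of a splitting variety with a construction over dyadic valued fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M/F$ be an extension of fields of characteristic different from $2$.
The quadratic forms over $F$ which become hyperbolic over $M$ make up an ideal $W(M/F)$ of the Witt ring $W(F)$, called the \emph{Witt kernel} of the extension.
To describe this ideal is a basic problem in the algebraic theory of quadratic forms.
In the classical cases the answer always has the same shape: $W(M/F)$ is a \emph{Pfister ideal}, that is, it is generated by Pfister forms.
The question of how generally this holds goes back to Elman, Lam and Wadsworth \cite{ELW1} \cite{ELW2}.

The first family to consider is that of the \emph{multiquadratic} extensions $M=F(\sqrt{a_1},\ldots,\sqrt{a_m})$.
Here the kernel contains the binary forms $\qf{1,-a_i}$, and these generate it when $m\le 2$ \cite{ELW1}.
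In 1983, Elman, Lam, Tignol and Wadsworth \cite{ELTW} showed that they need not generate it when $m=3$.
This leaves the possibility that the missing generators can always be found among the Pfister forms of higher fold.
To our knowledge that possibility has remained open, and we rule it out.

\begin{headline}
Let $m\ge 6$. For all sufficiently large $N$, the Witt kernel of
\[ \C(\sqrt{t_1},\ldots,\sqrt{t_m},t_{m+1},\ldots,t_N)\,/\,\C(t_1,\ldots,t_N) \]
is not generated by Pfister forms.
\end{headline}

The proof has two parts.
In the first, we start from a sum $\varphi$ of independent $2$-fold Pfister forms, and force it into the Witt kernel by passing to the function field $F$ of a splitting variety.
Shapiro's lemma then shows that the $2$-torsion of the relative Brauer group contains at most one nonzero class modulo the evident quaternion algebras $(a_i,f)$.
If the Witt kernel were a Pfister ideal, the Hasse invariant of $\varphi$ would therefore differ from a single quaternion algebra by a sum $\sum(a_i,f_i)$.

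In the second part we exclude this, for all choices of the $f_i$ at once.
We find a valuation on $F$ for which the $a_i$ have even values, while the slots of $\varphi$ have independent values modulo $2$.
Such a valuation cannot have residue characteristic different from $2$, for then $M/F$ would be unramified and could not split $\varphi$.
In residue characteristic $2$, however, the square roots of three principal units can split a totally ramified quaternion algebra (Proposition~\ref{prop-dyadic}).

\[ \star\star\star \]

Let us place these results among the earlier ones.
The multiquadratic problem is closely tied to its analogue for Brauer groups.
By a theorem of Albert, a class of order $2$ which is split by $F(\sqrt{a_1},\sqrt{a_2})$ has the form $(a_1,f_1)+(a_2,f_2)$.
The corresponding statement fails for three square roots, as follows from the indecomposable algebras of degree $8$ of Amitsur, Rowen and Tignol \cite{ART}.
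The papers \cite{ELTW} and \cite{STW} study this failure and its relation with Witt rings.
Galois cohomology in higher degrees was treated for biquadratic extensions by Merkurjev and Tignol \cite{MT}.
For arbitrary extensions of degree $4$, the Witt kernel is generated by $1$-fold and $2$-fold Pfister forms, by work of Lam, Leep and Tignol \cite{LLT} and of Sivatski \cite{Siv}.

Two of our tools are standard.
Computing a relative Brauer group from the Galois module of divisors is a familiar method in the study of generic crossed products; see for instance Saltman \cite{Sal}.
The rule that depths of principal units add up in a symbol (Lemma~\ref{lem-depths}), and the use of logarithmic differentials to detect symbols, belong to the theory of Bloch and Kato \cite{BK}.

\[ \star\star\star \]

\subsection{Basic notation}
We fix an algebraically closed field $k_0$ of characteristic $0$.
Every field in this paper contains $k_0$, except for the residue fields of dyadic valuations.
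In particular $-1$ is a square, and the $r$-fold Pfister forms are
\[ \pf{f_1,\ldots,f_r}=\qf{1,f_1}\otimes\cdots\otimes\qf{1,f_r}. \]
We refer to \cite{EKM} for the general theory.

We write $\Br_2(F)$ for the $2$-torsion of the Brauer group, and $\Br(M/F)$ and $\Br_2(M/F)$ for the subgroups of classes split by $M$.
When $M=F(\sqrt{a_1},\ldots,\sqrt{a_m})$, the group of {\bf decomposable} classes is
\[ \Dec(F):=\Big\{\sum_{i=1}^m (a_i,f_i) : f_i\in F^\times\Big\}\subset \Br_2(M/F). \]
The norm residue map $K^M_*(F)/2\to \h^*(F,\Z/2)$ is an isomorphism \cite{Voe}, and we treat it as an identification.
Our results on Witt kernels need only the case of degree $2$, which is Merkurjev's theorem $K_2^M(F)/2\cong\Br_2(F)$ \cite{Mer}.

For $N\ge m$, we put
\[ \Wk_{m,N}:=W\big(k_0(\sqrt{t_1},\ldots,\sqrt{t_m},t_{m+1},\ldots,t_N)/k_0(t_1,\ldots,t_N)\big), \]
where the $t_i$ are independent variables.

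\subsection{Main results}
The following is a more precise form of the Main Theorem.

\begin{maintheorem}\label{thm-A}
Let $m\ge 6$. For all sufficiently large $N$, the Pfister forms in $\Wk_{m,N}$ and the forms of dimension at most $2\lfloor m/3\rfloor$ in $\Wk_{m,N}$ together generate an ideal strictly smaller than $\Wk_{m,N}$.
\end{maintheorem}

The description of Witt kernels known in degree $4$ already breaks down for triquadratic extensions.
If one only wants to exclude Pfister forms of bounded fold, then a single extra variable is enough.

\begin{maintheorem}\label{thm-B}
The following hold.
\begin{enumerate}
\item If $m\ge3$ and $N$ is sufficiently large, then $\Wk_{m,N}$ is not generated by $1$-fold and $2$-fold Pfister forms.
\item If $r\ge1$ and $N>m\ge 2r+1$, then $\Wk_{m,N}$ is not generated by Pfister forms of fold at most $r$.
\end{enumerate}
\end{maintheorem}

The same constructions apply to Brauer groups and to Galois cohomology.

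\begin{maintheorem}\label{thm-C}
Each of the following occurs for some finitely generated field $F/k_0$ and some multiquadratic extension $M/F$ of degree $2^m$.
\begin{enumerate}
\item For $m\ge6$: the group $\Br_2(M/F)$ is not generated by those of its elements which are sums of fewer than $\lfloor m/3\rfloor$ quaternion algebras.
\item For $r\ge1$ and $m\ge 2r+1$, and also for $r=2$ and $m\ge3$: the kernel of $\h^*(F,\Z/2)\to\h^*(M,\Z/2)$ is not generated, as an ideal, in degrees at most $r$.
\end{enumerate}
\end{maintheorem}

We do not decide whether the Witt kernel is always a Pfister ideal when $m=3$, $4$ or $5$.
Also, since our method uses a valuation of mixed characteristic $(0,2)$, it gives no information in odd characteristic.

\[ \star\star\star \]

\emph{Organization of the paper.}
Section~\ref{sec-prelim} collects the invariants we use, and explains how to move an example to a rational function field.
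The dyadic construction is in \S\ref{sec-dyadic}, and the Brauer groups of the splitting varieties are computed in \S\ref{sec-splitting}.
The two are combined in \S\ref{sec-proofs}, which contains the proofs of Theorems~\ref{thm-A}, \ref{thm-B}(1) and~\ref{thm-C}(1).
The remaining assertions follow from the explicit examples of \S\ref{sec-explicit}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Invariants attached to a valuation}
Let $w$ be a Krull valuation on a field $F$, with value group $\Gamma$.
Put $V:=\Gamma/2\Gamma$, and write $\bar w\colon F^\times\to V$ for the induced map.
The next lemma is well known. We include the proof because it matters that the residue characteristic may be $2$.

\begin{lem}\label{lem-invariants}
There are ring homomorphisms
\[ \omega\colon W(F)\to\F_2[V],\quad \qf{f}\mapsto[\bar w(f)],
\qquad\text{and}\qquad
\beta\colon K_*^M(F)/2\to\Lambda^*V,\quad \{f\}\mapsto\bar w(f). \]
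One has $\omega\pf{f_1,\ldots,f_r}=0$ if and only if $\beta\{f_1,\ldots,f_r\}=0$.
\end{lem}

\begin{proof}
In the usual presentation of $W(F)$, the only relation which needs checking is
\[ \qf{f}+\qf{g}=\qf{f+g}+\qf{fg(f+g)}. \]
If $w(f)\neq w(g)$, then both sides are sent to $[\bar w(f)]+[\bar w(g)]$.
If $w(f)=w(g)$, then both are sent to $0$.
As for $\beta$, the values $w(f)$ and $w(1-f)$ are equal unless one of them is zero, so the Steinberg relation is respected.
Finally, both $\prod_i([0]+[\bar w(f_i)])$ and $\bigwedge_i\bar w(f_i)$ vanish exactly when the $\bar w(f_i)$ are linearly dependent.
\end{proof}

\begin{lem}\label{lem-extend}
Let $K$ be a field with a valuation $w$ of value group $\Gamma$, and let $Y$ be a smooth irreducible $K$-variety with a rational point.
Then $w$ extends to a valuation on $K(Y)$ whose value group contains $\Gamma$ as a direct summand.
\end{lem}

\begin{proof}
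A regular system of parameters at the rational point defines a valuation on $K(Y)$, trivial on $K$, with residue field $K$ and value group $\Z^{\dim Y}$.
Its composite with $w$ has for value group an extension of $\Z^{\dim Y}$ by $\Gamma$, and this extension splits.
\end{proof}

\subsection{The Hasse invariant}
For $\psi=\qf{f_1,\ldots,f_l}$, put $d(\psi)=f_1\cdots f_l\in F^\times/F^{\times2}$ and $s(\psi)=\sum_{i<j}(f_i,f_j)\in\Br_2(F)$.
Since $-1$ is a square, both depend only on the Witt class of $\psi$.
For forms of even dimension one has
\begin{equation}\label{eq-hasse}
s(\psi\perp\psi')=s(\psi)+s(\psi')+(d(\psi),d(\psi')),\qquad s(c\psi)=s(\psi)+(c,d(\psi)).
\end{equation}
It follows that $s\pf{f,g}=(f,g)$, and that $s$ vanishes on Pfister forms of fold at least $3$.

\subsection{Passing to a rational function field}
Let $r\le\infty$ and $D\ge0$.
We say that a form is of {\bf type $(r,D)$} if it is similar to a Pfister form of fold at most $r$, or has dimension at most $D$.
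This class is stable under scaling.
Hence the ideal generated by the forms of type $(r,D)$ in a Witt kernel is just their additive span.

\begin{lem}\label{lem-rational}
Let $F/k_0$ be finitely generated. Let $a_1,\ldots,a_m\in F$ be algebraically independent over $k_0$, and suppose that $M=F(\sqrt{a_1},\ldots,\sqrt{a_m})$ has degree $2^m$.
If $W(M/F)$ is not generated by forms of type $(r,D)$, then neither is $\Wk_{m,N}$ for any $N>\operatorname{trdeg}(F/k_0)$.
\end{lem}

\begin{proof}
By induction it is enough to treat $N=\operatorname{trdeg}(F/k_0)+1$.
Complete the $a_i$ to a transcendence basis, generating a subfield $E\subset F$.
Write $F=E(\theta)$, and let $P\in E[t]$ be the minimal polynomial of $\theta$.
Then $\Wk_{m,N}$ is the Witt kernel of $E(t)(\sqrt{a_1},\ldots,\sqrt{a_m})/E(t)$.
The place $P$ is unramified in this extension, with residue extension $M/F$.
So the second residue homomorphism at $P$ restricts to a map
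\[ \partial_P\colon\Wk_{m,N}\to W(M/F). \]

This map is surjective.
Indeed, for $\psi\in W(M/F)$, let $\Psi$ be the transfer of $\qf{t-\theta}\otimes\psi$ along the trace of $F(t)/E(t)$.
Transfer commutes with base change, so $\Psi\in\Wk_{m,N}$.
The places of $F(t)$ above $P$ are all unramified.
The place $t=\theta$ has the same completion as $P$, and $t-\theta$ is a unit at the other ones.
Thus $\partial_P\Psi=c\psi$, for a scalar $c\in F^\times$ which does not depend on $\psi$.

Finally, $\partial_P$ sends a form of type $(r,D)$ to the class of a form of the same type.
This is clear for the bound on the dimension.
For Pfister forms it holds because all slots but one may be chosen to be units at $P$.
\end{proof}

\section{Square roots of principal units}\label{sec-dyadic}

Fix a valuation $v$ on $k_0$ which extends the $2$-adic valuation of $\Q$.
Its value group is divisible, and its residue field $\kappa_0$ is algebraically closed of characteristic $2$.
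In the next two lemmas, $(L,v)$ is a henselian valued extension of $(k_0,v)$, and $f\equiv g$ means that $f/g$ is a square in $L^\times$.

\begin{lem}\label{lem-depths}
Let $\alpha_1,\ldots,\alpha_r\in L$ have positive values, and suppose that $\sum_i v(\alpha_i)>v(4)$.
Then $\pf{1+\alpha_1,\ldots,1+\alpha_r}$ is hyperbolic.
\end{lem}

\begin{proof}
We may assume that no $\alpha_i$ is zero.
Put $u=-\alpha_1(1+\alpha_2)$ and $\gamma=\alpha_1\alpha_2/(1+\alpha_1)$, so that $1-u=(1+\alpha_1)(1+\gamma)$.
From $(u,1-u)=0$ and $(-\alpha_1,1+\alpha_1)=0$ we get
\[ (u,1+\gamma)=(u,1+\alpha_1)=(1+\alpha_2,1+\alpha_1). \]
Hence $\pf{1+\alpha_1,1+\alpha_2}\cong\pf{u,1+\gamma}$, where $v(\gamma)=v(\alpha_1)+v(\alpha_2)$.
Repeating this, we rewrite our form with a slot $1+4\varepsilon$ such that $v(\varepsilon)>0$.
By Hensel's lemma there is $z\in L$ with $z^2+z=\varepsilon$, and then $1+4\varepsilon=(1+2z)^2$.
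\end{proof}

Let $\zeta\in k_0$ be a primitive cube root of unity, and let $\lambda\in k_0$ satisfy $0<v(\lambda)<v(2)$.
For a unit $x$, we define
\[ u_\lambda(x):=1+4x/\lambda^2 . \]
This is a principal unit, and so is $u_{\zeta\lambda}(x)$.
Their square roots bring $x$ close to a square, in the following sense.

\begin{lem}\label{lem-near-square}
Let $x\in L$ be a unit.
\begin{enumerate}
\item If $u_\lambda(x)$ is a square in $L$, then $x\equiv1+\alpha$ with $v(\alpha)=v(\lambda)$.
\item If $u_\lambda(x)$ and $u_{\zeta\lambda}(x)$ are squares in $L$, then $x\equiv1+\alpha$ with $v(\alpha)\ge\frac32v(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1) there is $y\in L$ with $y^2+\lambda y=x$.
It is a unit, and $x=y^2(1+\lambda/y)$.

In case (2) there is also a unit $y'$ with $y'^2+\zeta\lambda y'=x$.
Put $\rho=y'/y$.
Comparing the two equations gives
\begin{equation}\label{eq-conic}
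y(1-\rho^2)=\lambda(\zeta\rho-1).
\end{equation}
As $\zeta\ne\pm1$, this shows that $\rho^2\ne1$.
Solving for $y$, we find
\[ x=y(y+\lambda)=\frac{\lambda^2\,\rho\,(\zeta\rho-1)(\zeta-\rho)}{(1-\rho^2)^2}. \]
Write $\rho=1+e$. Using $(\zeta-1)^2=-3\zeta$, we have
\[ (\zeta\rho-1)(\zeta-\rho)=(\zeta-1)^2\rho-\zeta e^2=-\zeta(3\rho+e^2). \]
The elements of $k_0^\times$ are squares, and therefore
\[ x\equiv 3+\frac{e^2}{\rho}=(\sqrt3+e)^2-2\sqrt3\,e-\frac{e^3}{\rho}. \]
By \eqref{eq-conic} we have $v(e(e+2))\ge v(\lambda)$.
This forces $v(e)\ge\frac12v(\lambda)$, since otherwise $v(e)<v(2)$ and $v(e(e+2))=2v(e)<v(\lambda)$.
So $\sqrt3+e$ is a unit, and both $2\sqrt3\,e$ and $e^3/\rho$ have value at least $\frac32v(\lambda)$.
Dividing by $(\sqrt3+e)^2$ completes the proof.
\end{proof}

Now give $k_0(x_1,\ldots,x_d)$ the Gauss extension of $v$, and let $K$ be its henselization.
The value group of $K$ is the divisible group $v(k_0^\times)$, and the residue field is $\kappa=\kappa_0(x_1,\ldots,x_d)$.
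Let $\nu\colon\kappa^\times\to\Z^d$ be the valuation which assigns to a polynomial the exponent of its lexicographically smallest monomial.
We denote by $w$ the composite of $v$ and $\nu$.
For this valuation on $K$, the following hold:
\begin{itemize}
\item the group $V$ is $\F_2^d$, with basis $\bar w(x_1),\ldots,\bar w(x_d)$;
\item the map $\bar w$ vanishes on the principal units of $v$.
\end{itemize}

\begin{prop}\label{prop-dyadic}
Choose $\lambda\in k_0$ with $\lambda^6=2^5$, and let $x,x',x''\in K$ be units for $v$.
\begin{enumerate}
\item The form $\pf{x,x'}$ is hyperbolic over $K\big(\sqrt{u_\lambda(x)},\sqrt{u_{\zeta\lambda}(x)},\sqrt{u_\lambda(x')}\big)$.
\item The form $\pf{x,x',x''}$ is hyperbolic over $K\big(\sqrt{u_\lambda(x)},\sqrt{u_\lambda(x')},\sqrt{u_\lambda(x'')}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Both fields are henselian, so Lemmas~\ref{lem-depths} and~\ref{lem-near-square} apply.
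The sum of the values $v(\alpha_i)$ is at least $\frac52v(\lambda)=\frac{25}{12}v(2)$ in the first case, and equals $3v(\lambda)=\frac52v(2)$ in the second.
Both exceed $v(4)$.
\end{proof}

\begin{rmk}
Three square roots are really needed in (1).
If $(x_1,x_2)$ were split by the square roots of two principal units $u$ and $u'$, Albert's theorem would give $(x_1,x_2)=(u,f)+(u',f')$.
But $\beta$ kills the right-hand side and not the left.
\end{rmk}

\section{Splitting varieties}\label{sec-splitting}

In this section $m\ge2$, and
\[ k=k_0(a_1,\ldots,a_m,x_1,\ldots,x_d) \]
is a rational function field in $m+d$ variables.
We put $M=k(\sqrt{a_1},\ldots,\sqrt{a_m})$ and $G=\Gal(M/k)$.
For an extension $F/k$ we write $M_F:=M\otimes_kF$.

\subsection{The base field}

\begin{lem}\label{lem-base}
One has $\Br_2(M/k)=\Dec(k)$.
\end{lem}

\begin{proof}
Let $T=\mathbf G_m^m\times\mathbf A^d$, with coordinates $a_i$ and $x_j$, and let $\xi\in\Br_2(M/k)$.
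The extension $M/k$ is \'etale over $T$.
So the residue of $\xi$ along a prime divisor $P$ of $T$ is a square class of $k_0(P)$ which is killed by adjoining the $\sqrt{a_i}$.
By Kummer theory it is the class of a product $a_P$ of some of the $a_i$.
We take $a_P=1$ when the residue is trivial.
If $f_P$ is an equation of $P$ in $T$, then $\xi-\sum_P(a_P,f_P)$ has no residue on $T$.
By purity it comes from $\h^2_{\text{\'et}}(T,\mu_2)$.
The K\"unneth formula shows that this group is spanned by the classes $(a_i,a_j)$, which are decomposable.
\end{proof}

\subsection{Weil restrictions}
Let $X$ be a smooth, projective, geometrically rational $k$-variety such that $\Pic(X_{\bar k})=\Z h$, where $2h$ is defined over $k$.
We consider the Weil restriction
\[ Y:=R_{M/k}(X_M). \]
It is smooth, projective and geometrically integral, and $Y(K')=X(M_{K'})$ for every extension $K'/k$.
In particular, if $F=k(Y)$, then $M_F$ is a field of degree $2^m$ over $F$, and $X$ has a point over $M_F$.

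\begin{prop}\label{prop-rigid}
Let $F=k(Y)$. The group $\Br_2(M_F/F)/\Dec(F)$ has order at most $2$.
It is trivial if $h$ is defined over $k$.
\end{prop}

\begin{proof}
We begin with the Picard groups.
For each finite extension $L/k$ there is an exact sequence
\[ 0\longrightarrow\Pic(Y_L)\longrightarrow\Pic(Y_{\bar k})^{\Gal(\bar k/L)}\xrightarrow{\ \partial_L\ }\Br(L)\longrightarrow\Br(L(Y)). \]
The map $\partial_L$ is the product with the class of the $2$-extension
\[ 0\to\bar k^\times\to\bar k(Y)^\times\to\Div(Y_{\bar k})\to\Pic(Y_{\bar k})\to0, \]
so it takes norms to corestrictions.
Let $A\in\Br(k)$ be the image of $h$ under the analogous map for $X$.
By hypothesis $2A=0$.

We have $Y_M=\prod_{g\in G}X_M$.
Since $X$ is geometrically rational, $\Pic(Y_{\bar k})$ is free on the pull-backs $h_g$ of $h$, and as a Galois module it is $\Z[G]$.
Moreover $\partial_M(h_g)=A_M$.
Let $H$ be a nontrivial subgroup of $G$, and put $L=M^H$.
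Then $\Z[G]^H$ is generated by the norms of the $h_g$, and $\partial_L$ sends each of these to $\cores_{M/L}(A_M)=|H|\,A_L=0$.
Thus $\partial_L=0$ and $\Pic(Y_L)=\Z[G]^H$.
We record three consequences.
\begin{enumerate}
\item[(i)] The map $\Br(k)\to\Br(F)$ is injective.
\item[(ii)] For every quadratic subextension $L$ of $M/k$, the norm $\Pic(Y_L)\to\Pic(Y)$ is surjective. (Here we use $m\ge2$.)
\item[(iii)] The module $\Pic(Y_M)$ is $\Z[G]$ if $A_M=0$, and is the kernel of the augmentation $\Z[G]\to\Z/2$ otherwise. Accordingly, $\h^1(G,\Pic(Y_M))$ has order $1$ or $2$.
\end{enumerate}

Next, consider the map induced by taking divisors,
\[ \Theta\colon\Br(M_F/F)=\h^2(G,M(Y)^\times)\longrightarrow\h^2(G,\Div(Y_M)). \]
We claim that it is already surjective on $\Dec(F)$.
For a prime divisor $E$ of $Y$, let $G_E\subset G$ be the stabilizer of a component of $E_M$.
Shapiro's lemma gives
\[ \h^2(G,\Div(Y_M))=\bigoplus_E\h^2(G_E,\Z)=\bigoplus_E\Hom(G_E,\Q/\Z). \]
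Every character of $G_E$ extends to $G$.
So this group is generated by the classes $\delta\chi\cup E$, where $\chi$ is a nontrivial character of $G$ and $\delta\chi\in\h^2(G,\Z)$ is its coboundary.
Let $L=k(\sqrt a)$ be the fixed field of $\ker\chi$, with $a$ a product of some of the $a_i$.
By (ii) we can write $E=\operatorname{div}(f)+N_{L/k}(E')$, with $f\in F^\times$ and $E'\in\Div(Y_L)$.
The projection formula gives $\delta\chi\cup N_{L/k}(E')=0$.
Hence $\delta\chi\cup E$ is the image of $\delta\chi\cup f=(a,f)$, which proves the claim.

It follows that $\Br(M_F/F)=\Dec(F)+\ker\Theta$.
Put $D_0=M(Y)^\times/M^\times$.
From the exact sequences
\begin{gather*}
\Br(M/k)\longrightarrow\Br(M_F/F)\longrightarrow\h^2(G,D_0),\\
\h^1(G,\Pic(Y_M))\longrightarrow\h^2(G,D_0)\longrightarrow\h^2(G,\Div(Y_M)),
\end{gather*}
we see that the index of $\Dec(F)+\Br(M/k)$ in $\Br(M_F/F)$ is at most the order of $\h^1(G,\Pic(Y_M))$.

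In view of (iii), it remains to check that the $2$-torsion of $\Dec(F)+\Br(M/k)$ is $\Dec(F)$.
Suppose that $\xi'+\xi_F$ is killed by $2$, with $\xi'\in\Dec(F)$ and $\xi\in\Br(M/k)$.
Then $2\xi=0$ by (i), and $\xi$ is decomposable by Lemma~\ref{lem-base}.
\end{proof}

\subsection{A valuation on the function field}
Let $(K,w)$ be the valued field of \S\ref{sec-dyadic}, built on the variables $x_1,\ldots,x_d$.

\begin{prop}\label{prop-valuation}
Suppose that $X$ is defined over $k_0(x_1,\ldots,x_d)$.
Suppose also that it has a point over $K(\sqrt{u_1},\ldots,\sqrt{u_m})$, where the $u_i\in K$ are principal units for $v$.
Then $F=k(Y)$ carries a valuation $w$ such that $\bar w(a_i)=0$ for all $i$, and such that $\bar w(x_1),\ldots,\bar w(x_d)$ are linearly independent.
\end{prop}

\begin{proof}
Let $K'=K(z_1,\ldots,z_m)$ be a rational function field.
The elements $u_iz_i^2$ are algebraically independent over $K$.
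We may therefore embed $k$ in $K'$ by $a_i\mapsto u_iz_i^2$ and $x_j\mapsto x_j$.
Each field factor of the \'etale algebra $M_{K'}$ contains a copy of $K(\sqrt{u_1},\ldots,\sqrt{u_m})$.
Hence $Y(K')=X(M_{K'})$ is not empty.

Apply Lemma~\ref{lem-extend} to $\mathbf A^m_K$, and then to $Y_{K'}$.
This extends $w$ to $K'(Y)$ in such a way that the $\bar w(x_j)$ remain independent, and $\bar w(a_i)=\bar w(u_i)=0$.
The same two properties hold for the restriction to $F$, with one caveat: the value of $a_i$ must be even in the value group of $F$ itself.
To ensure this, we take $(1,\ldots,1)$ as the rational point of $\mathbf A^m_K$.
Then $w(z_i)=0$, so that $w(a_i)=0$.
\end{proof}

\section{Witt kernels which are not Pfister ideals}\label{sec-proofs}

We keep the notation $k$, $M$ of the previous section.

\begin{thm}\label{thm-not-pfister}
Let $n\ge2$, $m\ge3n$ and $d=2n$.
There is a finitely generated extension $F/k$ such that $M_F$ is a field, and such that the following hold.
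\begin{enumerate}
\item The form $\varphi=\pf{x_1,x_2}\perp\cdots\perp\pf{x_{2n-1},x_{2n}}$ lies in $W(M_F/F)$.
\item It does not lie in the ideal generated by the forms of type $(\infty,2n)$ in $W(M_F/F)$.
\item The class $s(\varphi)$ does not lie in the subgroup generated by those elements of $\Br_2(M_F/F)$ which are sums of fewer than $n$ quaternion algebras.
\end{enumerate}
\end{thm}

\begin{proof}
The form $\varphi$ has trivial discriminant.
So the variety of its maximal totally isotropic subspaces has two components, both defined over $k_0(x_1,\ldots,x_{2n})$.
Let $X$ be one of them.
It has a point over a field exactly when $\varphi$ is hyperbolic over that field.
It is smooth, projective and geometrically rational, and its geometric Picard group is $\Z h$, where $2h$ is the Pl\"ucker class.
Put $Y=R_{M/k}(X_M)$ and $F=k(Y)$.
Then (1) holds.

Take for $u_1,\ldots,u_{3n}$ the principal units
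\[ u_\lambda(x_{2j-1}),\qquad u_{\zeta\lambda}(x_{2j-1}),\qquad u_\lambda(x_{2j})\qquad(1\le j\le n), \]
with $\lambda^6=2^5$, and put $u_i=1$ for $i>3n$.
By Proposition~\ref{prop-dyadic}(1), every summand of $\varphi$ is hyperbolic over $K(\sqrt{u_1},\ldots,\sqrt{u_m})$.
Proposition~\ref{prop-valuation} now provides a valuation on $F$, and with it a homomorphism $\beta\colon\Br_2(F)\to\Lambda^2V$ which kills $\Dec(F)$.
The vectors $e_j=\bar w(x_j)$ are independent, and
\[ \Omega:=\beta(s(\varphi))=e_1\wedge e_2+\cdots+e_{2n-1}\wedge e_{2n}. \]
This bivector has rank $2n$, so it does not lie in $\Lambda^2V'$ for any subspace $V'\subset V$ of dimension less than $2n$.
By Proposition~\ref{prop-rigid},
\begin{equation}\label{eq-two-values}
\beta\big(\Br_2(M_F/F)\big)=\{0,\Omega\}.
\end{equation}
A sum of fewer than $n$ quaternion algebras cannot be sent to $\Omega$.
If it is split by $M_F$, it is therefore sent to $0$.
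This proves (3).

For (2), consider the map $\sigma=\beta\circ s$ on $W(M_F/F)$.
A form $\psi$ in this ideal has even dimension, and $s(\psi)\in\Br_2(M_F/F)$.
Its determinant is a product of some of the $a_i$ up to squares, so $\bar w(d(\psi))=0$.
By \eqref{eq-hasse}, the map $\sigma$ is additive and invariant under scaling.
Its kernel is thus an ideal, and this ideal does not contain $\varphi$.

Let $\psi=\qf{f_1,\ldots,f_l}\in W(M_F/F)$ with $l\le2n$.
The vectors $\bar w(f_i)$ sum to zero, so they span a subspace $V'$ of dimension less than $2n$.
Since $\sigma(\psi)\in\Lambda^2V'$, we get $\sigma(\psi)=0$ from \eqref{eq-two-values}.
As $n\ge2$, this covers the Pfister forms of fold at most $2$.
Those of higher fold have trivial Hasse invariant.
So $\ker\sigma$ contains every form of type $(\infty,2n)$ in $W(M_F/F)$, which proves (2).
\end{proof}

Take $n=\lfloor m/3\rfloor$.
Theorem~\ref{thm-A}, and with it the Main Theorem, follows from (2) and Lemma~\ref{lem-rational}.
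Theorem~\ref{thm-C}(1) follows from (3).

\begin{ex}
Let $m=6$ and $n=2$.
In the proof, $\varphi$ may be replaced by the Witt equivalent Albert form
\[ \qf{x_1,\,x_2,\,x_1x_2,\,x_3,\,x_4,\,x_3x_4}. \]
Then $X$ is the Severi--Brauer threefold of $(x_1,x_2)\otimes(x_3,x_4)$, and $F$ has transcendence degree $6+4+3\cdot64=202$ over $k_0$.
Thus $\Wk_{6,N}$ is not a Pfister ideal for any $N\ge203$.
\end{ex}

The second half of Proposition~\ref{prop-dyadic} gives the triquadratic examples.

\begin{thm}\label{thm-triquadratic}
Let $m\ge3$ and $d=3$.
There is a finitely generated extension $F/k$ such that $M_F$ is a field, and such that the following hold.
\begin{enumerate}
\item The form $\pi=\pf{x_1,x_2,x_3}$ lies in $W(M_F/F)$, but not in the ideal generated by the $1$-fold and $2$-fold Pfister forms in $W(M_F/F)$.
\item The symbol $\{x_1,x_2,x_3\}$ lies in the kernel of $\h^*(F,\Z/2)\to\h^*(M_F,\Z/2)$, but not in the ideal generated by the elements of degree at most $2$ in this kernel.
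\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be the projective quadric of $\pi$, and let $F$ be the function field of $R_{M/k}(X_M)$.
Over $M_F$ the form $\pi$ is isotropic, hence hyperbolic, and its symbol vanishes.
The geometric Picard group of $X$ is generated by the hyperplane class.
So $\Br_2(M_F/F)=\Dec(F)$ by Proposition~\ref{prop-rigid}.

Put $u_i=u_\lambda(x_i)$ for $i\le3$, with $\lambda^6=2^5$, and $u_i=1$ for $i>3$.
Propositions~\ref{prop-dyadic}(2) and~\ref{prop-valuation} give a valuation on $F$ with $\beta\{a_i\}=0$ and $\beta\{x_1,x_2,x_3\}\ne0$.
The ring homomorphism $\beta$ then kills every class of degree at most $2$ which vanishes over $M_F$.
This proves (2).
By Lemma~\ref{lem-invariants}, the ring homomorphism $\omega$ kills every Pfister form of fold at most $2$ in $W(M_F/F)$, while $\omega(\pi)\neq0$.
This proves (1).
\end{proof}

Together with Lemma~\ref{lem-rational}, this gives Theorem~\ref{thm-B}(1).
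It also gives the case $r=2$, $m\ge3$ of Theorem~\ref{thm-C}(2).

\section{Explicit constructions}\label{sec-explicit}

For the remaining statements no splitting variety is needed.
We choose $\lambda$ of small value, so that many square roots must cooperate to kill a symbol, and we detect the surviving symbols by differential forms.

Let $r\ge1$ and $m\ge2r+1$. Choose $\lambda\in k_0$ such that
\begin{equation}\label{eq-lambda}
r\,v(\lambda)<v(2)\qquad\text{and}\qquad m\,v(\lambda)>v(4).
\end{equation}
A suitable rational power of $2$ will do.
In this section we put
\[ M=k_0(y_1,\ldots,y_m),\qquad x_i=y_i^2+\lambda y_i,\qquad k=k_0(x_1,\ldots,x_m). \]
With $a_i=u_\lambda(x_i)=(1+2y_i/\lambda)^2$, we have $k=k_0(a_1,\ldots,a_m)$ and $M=k(\sqrt{a_1},\ldots,\sqrt{a_m})$.

Let $(K,w)$ be as in \S\ref{sec-dyadic}, with $d=m$.
The Gauss valuation of $M$ in the variables $y_i$ restricts to the Gauss valuation of $k$ in the variables $x_i$, and the residue degree is $2^m$.
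Hence $M_K$ is a field, namely the henselization of $M$.

\begin{lem}\label{lem-dlog}
Let $j\le r$. If $\xi\in K_j^M(K)/2$ vanishes over $M_K$, then $\beta(\xi)=0$.
\end{lem}

\begin{proof}
The derivations $x_i\,\partial/\partial x_i$ preserve the valuation ring of $v$ in $k$.
They therefore preserve its henselization $\mathcal O_K$, which is ind-\'etale over it.
Every element of $K^\times$ is the product of a constant and a unit.
So, for a lift $\tilde\xi\in K^M_j(K)$ of $\xi$, we can write
\[ \dlog\tilde\xi=\sum_{|J|=j}c_J\,\dlog x_J\in\Omega^j_{K/k_0},\qquad c_J\in\mathcal O_K, \]
where $\dlog x_J=\bigwedge_{i\in J}\dlog x_i$.
Likewise, the image under $\dlog$ of any element of $K_j^M(M_K)$ has integral coordinates in the basis $\dlog y_J$.

Now
\[ \dlog x_i=\frac{2y_i+\lambda}{y_i+\lambda}\,\dlog y_i, \]
and the coefficient here has value $v(\lambda)$.
Since $\tilde\xi$ becomes divisible by $2$ over $M_K$, we obtain $v(c_J)+j\,v(\lambda)\ge v(2)$.
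By \eqref{eq-lambda}, every $c_J$ reduces to $0$ in $\kappa$.

For $g\in\kappa^\times$, the element $x_i(\partial g/\partial x_i)/g$ is integral for $\nu$, and its residue is the $i$-th coordinate of $\nu(g)$ modulo $2$.
Indeed this is clear for polynomials, and both sides are additive in $g$.
Consequently the residues of the $c_J$ for the composite valuation $w$ are the coordinates of $\beta(\xi)\in\Lambda^j\F_2^m$.
We have just seen that they vanish.
\end{proof}

\begin{thm}\label{thm-unbounded}
There is a finite extension $F$ of $k$, contained in $K$, such that the following hold.
\begin{enumerate}
\item The ideal $W(M_F/F)$ is not generated by Pfister forms of fold at most $r$.
\item The kernel of $\h^*(F,\Z/2)\to\h^*(M_F,\Z/2)$ is not generated in degrees at most $r$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem-depths} and~\ref{lem-near-square}(1), and the second inequality in \eqref{eq-lambda}, the form $\pi=\pf{x_1,\ldots,x_m}$ is hyperbolic over $M_K$.
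It is then already hyperbolic over $M_F$, for some finite subextension $F$ of $K/k$.
The symbol of a hyperbolic Pfister form is zero in Milnor $K$-theory modulo $2$ \cite{EL}.
So $\{x_1,\ldots,x_m\}$ vanishes over $M_F$ as well.

Compose restriction from $F$ to $K$ with the maps $\beta$ and $\omega$ of $(K,w)$.
By Lemma~\ref{lem-dlog}, the first composite kills the cohomological kernel in degrees at most $r$.
By Lemma~\ref{lem-invariants}, the second then kills the Pfister forms of fold at most $r$ in $W(M_F/F)$.
Both are ring homomorphisms, and $\beta\{x_1,\ldots,x_m\}$ and $\omega(\pi)$ are nonzero.
\end{proof}

Part (2) completes the proof of Theorem~\ref{thm-C}(2).
Since $F$ has transcendence degree $m$ over $k_0$, Theorem~\ref{thm-B}(2) follows from part (1) and Lemma~\ref{lem-rational}.

\end{document}
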